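\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gotG}{\mathfrak{g}}
\newcommand{\gotH}{\mathfrak{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tp}{{}^{t}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gamma factors via Gaussians]
{Gamma Factors of Distinguished Representations of $\GL_n(\CC)$ via Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ and $\pi'$ be irreducible representations of $\GL_n(\CC)$ and
$\GL_{n'}(\CC)$, distinguished by $\GL_n(\RR)$ and $\GL_{n'}(\RR)$, and let
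$\psi$ be a non-trivial unitary character of $\CC/\RR$. We give a short proof
that $\epsilon(\frac12,\pi\times\pi',\psi)=1$ and
$\gamma(\frac12,\pi\times\pi',\psi)=(-1)^m$, where $m$ is the order of the pole
of $L(s,\pi\times\pi')$ at $\frac12$. This is Kemarsky's theorem, with the sign
that must be inserted in the presence of a pole. The proof uses no orbit
decomposition and no distribution theory. It rests on an identity for traces of
products of matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $G_n(\CC)=\GL_n(\CC)$ and $G_n(\RR)=\GL_n(\RR)$. Representations of
$G_n(\CC)$ are taken to be admissible, smooth, Fr\'echet and of moderate growth.
The contragredient of $\pi$ is $\tilde\pi$, and $\bar\pi$ stands for
$g\mapsto\pi(\bar g)$. The latter notation also applies to characters of
$\CC^\times$. We call $\pi$ \emph{distinguished} if it carries a non-zero
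continuous $G_n(\RR)$-invariant linear form. Fix a non-trivial unitary character
$\psi$ of $\CC/\RR$. Our aim is a short proof of the following.

\begin{thm}\label{thm:gamma}
Let $\pi$ and $\pi'$ be irreducible distinguished representations of $G_n(\CC)$
and $G_{n'}(\CC)$. Let $m\ge0$ be the order of the pole of $L(s,\pi\times\pi')$
at $s=\frac12$. Then
\[
\epsilon\left(\tfrac12,\pi\times\pi',\psi\right)=1,\qquad
\gamma\left(\tfrac12,\pi\times\pi',\psi\right)=(-1)^m.
\]
In particular, the gamma factor equals $1$ at $\frac12$ whenever the $L$-factor
is finite there.
\end{thm}

This is a corrected form of Kemarsky's theorem \cite[Theorem 1.1]{Kem}, which
asserts the value $1$ for all pairs. That assertion is false as it stands: the
trivial representations of $G_2(\CC)$ and $G_1(\CC)$ give $-1$, see Remark
\ref{rem:sign}. Theorem \ref{thm:gamma} proves it in every case in which it is
true, and gives the value in the remaining cases. The correction is not ours.
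Matringe and Offen \cite{MO} found the sign, with the same example, over $p$-adic
fields, and they derived the statement on $\epsilon$ over $\CC$ from Kemarsky's
results.

Behind Theorem \ref{thm:gamma} are two restrictions on a distinguished
representation, \cite[Theorems 1.2 and 1.3]{Kem}. We prove both of them anew.

\begin{thm}\label{thm:dual}
If $\pi$ is irreducible and distinguished, then $\bar\pi\simeq\tilde\pi$.
\end{thm}

\begin{thm}\label{thm:parameter}
Let $\pi$ be an irreducible distinguished representation of $G_n(\CC)$ with
Langlands parameter $\{\chi_1,\dots,\chi_n\}$. Then some involution $w\in S_n$
satisfies $\chi_{w(j)}=\bar\chi_j^{-1}$ for all $j$, and $\chi_j(-1)=1$ whenever
$w(j)=j$.
\end{thm}

\begin{rem}
a) Only the restriction of the invariant form to the $U(n)$-finite vectors enters
the proofs.

b) A few more lines show that the invariant form is unique up to a scalar, see
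Remark \ref{rem:unique}.
\end{rem}

Kemarsky proves Theorem \ref{thm:parameter} by studying equivariant Schwartz
distributions on $G_n(\CC)/G_n(\RR)$. He classifies the Borel orbits, filters by
normal derivatives, applies Frobenius descent, computes the weights of the normal
spaces, and excludes the unwanted terms by an inequality. Glazer \cite{Gl} treats
other complex groups by means of such distributions. The later papers
\cite{MO,PWZ} take Theorem \ref{thm:parameter} as an input.

Our proof has none of these steps. We show, from the vanishing of the trace of a
skew-symmetric matrix, that the Fourier transform fixes every
$G_n(\RR)\times G_n(\RR)$-invariant linear form on the space of polynomials times
a Gaussian on $M_n(\CC)$. A zeta integral maps this space to $\pi\otimes\pi$, and
it sends an explicit eigenfunction of the Fourier transform to a square
$v\otimes v$. If $\pi$ is distinguished, the eigenvalue must then be $1$. This
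eigenvalue is $\epsilon(\frac12,\pi,\psi)$.

Several ideas are borrowed. The use of the Fourier transform for such signs goes
back to Deligne's proof \cite{De} of the Fr\"ohlich--Queyrut theorem. It was
carried over to cuspidal representations of $p$-adic groups by Hakim \cite{Ha}
and Ok \cite{Ok}, and to finite fields in \cite{KMS}. Those arguments use Poisson
summation. The zeta integral and its reduction to Tate integrals are due to
Godement and Jacquet \cite{GJ}, and explicit test functions for it are studied in
\cite{Is,Lin}. Minors as harmonic polynomials and the argument by lowest degree
are familiar from Howe's work \cite{Ho}. A Gaussian criterion for an operator to
fix all invariant distributions appears, for complex symmetric pairs, in
\cite{LXY}. Working with an involution that fixes all bi-invariant forms follows
Gelfand and Kazhdan, and extracting parities from twists by characters follows
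\cite[Appendix B]{Kem}. To our knowledge, the two lemmas of Section
\ref{sec:matrices} and their application here are new.

\section{Notation and preliminaries}

Until Section \ref{sec:gamma} we fix $n$ and put $G=G_n(\CC)$, $H=G_n(\RR)$,
$K=U(n)$ and $O=O(n)$. The real Lie algebras of $G$ and $H$ are $\gotG$ and
$\gotH$, and $U(\gotG)$ is the complexified enveloping algebra. Let
$x^*=\tp\bar x$ and $\theta(g)=(g^*)^{-1}$. The involution $\theta$ fixes $K$ and
preserves $H$. A linear form on a $(\gotG,K)$-module is called \emph{invariant}
if it is fixed by $O$ and killed by $\gotH$. We use the same word for
$(\gotG\times\gotG,K\times K)$-modules, with $O\times O$ and $\gotH\times\gotH$.

Let $|z|$ be the usual absolute value and $\Gamma_\CC(s)=2(2\pi)^{-s}\Gamma(s)$.
A character of $\CC^\times$ and its $L$-factor have the form
\[
\omega(z)=|z|^{2u}(z/|z|)^k,\qquad L(s,\omega)=\Gamma_\CC(s+u+|k|/2)
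\qquad(u\in\CC,\ k\in\ZZ).
\]
For a tuple $\chi=(\chi_1,\dots,\chi_n)$ of characters, write $u_j,k_j$ for the
numbers attached to $\chi_j$. Let $I(\chi)$ be the normalized induction of $\chi$
from the upper triangular subgroup, and let $\tau$ be the $K$-type with extremal
weight $k=(k_1,\dots,k_n)$. We quote two classical theorems.

\begin{thm}[Zhelobenko, see {\cite[I.4]{Du}}]\label{thm:class}
The $K$-type $\tau$ occurs exactly once in $I(\chi)$. Let $\pi$ be the
irreducible constituent that contains it. Then
$\{\chi_1,\dots,\chi_n\}\mapsto\pi$ is a well-defined bijection from multisets of
$n$ characters to classes of irreducible representations of $G$. If
$\re u_1\ge\dots\ge\re u_n$, then $\pi$ is the unique irreducible quotient of
$I(\chi)$.
\end{thm}

This multiset is the Langlands parameter of $\pi$. Dualizing or twisting
$I(\chi)$ shows that $\tilde\pi$ and $g\mapsto\pi(\tp g^{-1})$ both have
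parameter $\{\chi_j^{-1}\}$. In the same way $\bar\pi$ has parameter
$\{\bar\chi_j\}$, and $\pi\otimes(\omega\circ\det)$ has parameter
$\{\omega\chi_j\}$.

\begin{thm}[{\cite[Theorem 2.9.A]{We}}]\label{thm:weyl}
The $O$-invariants in $(\CC^n)^{\otimes d}$ are spanned by the tensors obtained
by splitting the $d$ positions into pairs and placing $\sum_i e_i\otimes e_i$ in
each pair.
\end{thm}

By a polynomial on $M_n(\CC)$ we mean a complex polynomial $P(x,\bar x)$ in the
entries of $x$ and of $\bar x$. Put
\[
\Phi_0(x)=e^{-2\pi\tr(xx^*)},\qquad \cS_0=\{P\Phi_0: P\text{ a polynomial}\}.
\]
The group $G\times G$ acts on Schwartz functions on $M_n(\CC)$ by
\[
\big((g_1,g_2)\Phi\big)(x)=|\det g_1g_2|^{-n}\,\Phi(g_1^{-1}x\,\tp g_2^{-1}).
\]
This makes $\cS_0$ a $(\gotG\times\gotG,K\times K)$-module. Let
$\psi_0(z)=e^{2\pi(z-\bar z)}$ and
\[
\cF\Phi(y)=\int_{M_n(\CC)}\Phi(x)\,\psi_0(\tr(xy^*))\,dx,
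\]
where $dx$ is normalized by $\cF\Phi_0=\Phi_0$. Since
$\psi_0(\bar z)=\psi_0(z)^{-1}$, Fourier inversion reads $\cF^2=1$. A change of
variables gives
\begin{equation}\label{eq:Ftheta}
\cF\circ(g_1,g_2)=(\theta g_1,\theta g_2)\circ\cF.
\end{equation}
Differentiation under the integral sign gives
$\cF(P\Phi_0)=P\big(\frac1{2\pi}\partial_{\bar x},-\frac1{2\pi}\partial_x\big)\Phi_0$.
Hence
\begin{equation}\label{eq:Ftop}
\cF(P\Phi_0)=\big(P(-x,\bar x)+\text{terms of lower degree}\big)\,\Phi_0 .
\end{equation}
The lower terms are absent if, for each $(i,j)$, at most one of $x_{ij}$ and
$\bar x_{ij}$ occurs in $P$.

\section{Invariant forms on the space of matrices}\label{sec:matrices}

Let $J$ be the ideal of polynomials generated by the entries of the two
symmetric matrices
\begin{equation}\label{eq:gens}
x\,\tp\bar x+\bar x\,\tp x,\qquad \tp x\,\bar x+\tp\bar x\,x .
\end{equation}

\begin{lem}\label{lem:poly}
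If $P$ is $O\times O$-invariant, then $P(-x,\bar x)\equiv P(x,\bar x)$ modulo $J$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:weyl} to the row indices and to the column indices. A
pairing of the rows and a pairing of the columns together break a product of
entries into cycles. Hence the algebra of invariants is generated by the traces
\begin{equation}\label{eq:trace}
T=\tr\big(x_1\,\tp x_2\,x_3\,\tp x_4\cdots x_{2r-1}\,\tp x_{2r}\big),
\qquad x_i\in\{x,\bar x\},
\end{equation}
and it suffices to treat $P=T$. Suppose that $p$ of the letters $x_i$ equal $x$
and $q$ equal $\bar x$. If $p$ is even, then $T(-x,\bar x)=T(x,\bar x)$.

Let $p$ be odd, so that $q$ is odd as well. By \eqref{eq:gens}, interchanging two
adjacent distinct letters changes the sign of the product in \eqref{eq:trace}
modulo $J$. Transposing the product reverses the order of the letters, and this
reversal takes $pq$ such interchanges. Thus the product is skew-symmetric modulo
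$J$. Its trace $T$ lies in $J$, and so does $T(-x,\bar x)=-T$.
\end{proof}

\begin{lem}\label{lem:fourier}
Every invariant linear form $D$ on $\cS_0$ satisfies $D\circ\cF=D$.
\end{lem}

\begin{proof}
The form $E=D-D\circ\cF$ is invariant by \eqref{eq:Ftheta}, and $E\circ\cF=-E$.
Suppose $E\ne0$. Take a homogeneous polynomial $P$ of least degree $d$ with
$E(P\Phi_0)\ne0$. After averaging, we may assume that $P$ is
$O\times O$-invariant.

For a real symmetric matrix $X\in\gotH$ and a polynomial $Q$ we have
\[
(X,0)(Q\Phi_0)=\Big(2\pi\tr\big(X(x\,\tp\bar x+\bar x\,\tp x)\big)\,Q+Q'\Big)\Phi_0,
\qquad\deg Q'\le\deg Q .
\]
The same formula holds for $(0,X)$, with the second matrix in \eqref{eq:gens}.
The form $E$ kills the left side. If $\deg Q=d-2$, it also kills $Q'\Phi_0$, by
the choice of $d$. Therefore $E(R\Phi_0)=0$ for every homogeneous $R\in J$ of
degree $d$. Now \eqref{eq:Ftop} and Lemma \ref{lem:poly} give
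\[
-E(P\Phi_0)=E\big(\cF(P\Phi_0)\big)=E\big(P(-x,\bar x)\Phi_0\big)=E(P\Phi_0),
\]
a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:dual} and \ref{thm:parameter}}

Let $\pi$ be an irreducible representation of $G$, realized as a quotient of
$I(\chi)$ by Theorem \ref{thm:class}. Let $V$ be its $(\gotG,K)$-module, and let
$v\ne0$ be a vector of weight $k$ in $\tau\subset V$. Put
\[
e(\pi)=(-1)^{\#\{j\,:\,k_j\text{ is odd and negative}\}}.
\]
The next lemma does not involve distinction.

\begin{lem}\label{lem:zeta}
There are a homomorphism $Z:\cS_0\to V\otimes V$ of
$(\gotG\times\gotG,K\times K)$-modules and a function $\Phi_k\in\cS_0$ such that
\[
Z(\Phi_k)=v\otimes v,\qquad \cF\Phi_k=e(\pi)\,\Phi_k .
\]
\end{lem}

\begin{proof}
\emph{The map.} Let $\rho$ denote the action on $I(\chi)$, and let
$L(s)=\prod_jL(s,\chi_j)$. For $\re s$ large put
\[
Z_s(\Phi)=\frac1{L(s)}\int_G\Phi(g)\,|\det g|^{2s+n-1}\rho(g)\,dg .
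\]
Restrict the functions in $I(\chi)$ to $K$. By the Iwasawa decomposition,
$Z_s(\Phi)$ becomes the integral operator with kernel
\[
\kappa_s(a,b)=\frac1{L(s)}\int\Phi(a^{-1}yb)
\prod_j\chi_j(y_{jj})|y_{jj}|^{2s}d^\times y_{jj}\prod_{i<j}dy_{ij}
\qquad(a,b\in K),
\]
where $y$ runs over the upper triangular matrices. For $\Phi\in\cS_0$, expand
$\Phi(a^{-1}yb)/\Phi_0(y)$ into monomials in $y$ and $\bar y$. The coefficients
are $K\times K$-finite functions of $(a,b)$. For each monomial the integral is a
product of integrals over $\CC$. The off-diagonal ones do not depend on $s$. The
$j$-th diagonal one is
\[
\int_{\CC^\times}z^p\bar z^q e^{-2\pi|z|^2}\chi_j(z)|z|^{2s}\,d^\times z
\]
for some $p,q\ge0$. It vanishes unless $q-p=k_j$, and then it is a non-zero
constant times
\begin{equation}\label{eq:tate}
\Gamma_\CC\big(s+u_j+|k_j|/2+\min(p,q)\big).
\end{equation}
This is a polynomial multiple of $L(s,\chi_j)$. So $\kappa_s$ is a polynomial in
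$s$, and $Z_s(\Phi)$ is defined for all $s$.

For $\re s$ large, $Z_s(\Phi)$ preserves the kernel of $I(\chi)\to\pi$, and
\[
Z_s\big((g_1,g_2)\Phi\big)=|\det g_1g_2|^{2s-1}\rho(g_1)Z_s(\Phi)\rho(\tp g_2).
\]
The first property persists for all $s$, and so does the second, read for
$K\times K$ and for $\gotG\times\gotG$. Thus $Z_{1/2}(\Phi)$ induces a
$K\times K$-finite operator on $V$, that is, an element of $V\otimes\tilde V$. The
resulting map is equivariant when $g_2$ acts on $\tilde V$ by
$\tilde\pi(\tp g_2^{-1})$. This representation is isomorphic to $\pi$, so we
obtain a homomorphism $Z:\cS_0\to V\otimes V$.

\emph{The function.} For $S\subset\{1,\dots,n\}$ let $\Delta_S$ be the principal
minor with rows and columns in $S$, where $\Delta_\emptyset=1$. Put
\[
P_k=\prod_{r\ge1}\Delta_{\{j:\,k_j\ge r\}}(\bar x)\,\Delta_{\{j:\,k_j\le-r\}}(x),
\qquad\Phi_k=P_k\Phi_0 .
\]
No entry occurs in $P_k$ together with its conjugate, and the degree of $P_k$ in
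$x$ is $\sum_{k_j<0}|k_j|$. Hence $\cF\Phi_k=e(\pi)\Phi_k$ by \eqref{eq:Ftop}.

An element $(a,b)\in K\times K$ fixes $\Phi_0$, and it acts on polynomials by
substituting $a^{-1}x\,\tp b^{-1}$ for $x$ and $\tp a\,\bar x\,b$ for $\bar x$. The
same formulas give the complexified action. If $a$ and $b$ are upper triangular
for an ordering of the indices that makes $k$ decreasing, they multiply $P_k$ by
$\prod_j(a_{jj}b_{jj})^{k_j}$. So $\Phi_k$ is a highest weight vector of type
$\tau\otimes\tau$ for this ordering. As $\tau$ occurs once in $V$, we get
$Z(\Phi_k)\in\CC\,v\otimes v$.

It remains to see that $Z(\Phi_k)\ne0$, for then we can rescale $Z$. For upper
triangular $y$,
\[
P_k(y,\bar y)=\prod_{k_j>0}\bar y_{jj}^{\,k_j}\prod_{k_j<0}y_{jj}^{\,-k_j}.
\]
Thus $\min(p,q)=0$ in \eqref{eq:tate}, and $\kappa_s(1,1)$ is a non-zero
constant. The function $b\mapsto\overline{\kappa_{1/2}(1,b)}$ on $K$ therefore
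defines a vector in $I(\chi)$ that is not killed by $Z_{1/2}(\Phi_k)$. The image
of $Z_{1/2}(\Phi_k)$ lies in the unique copy of $\tau$ in $I(\chi)$, which injects
into $V$. Hence $Z(\Phi_k)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:dual} and \ref{thm:parameter}]
Let $\pi$ be distinguished. Since $V$ is dense in $\pi$, it carries an invariant
linear form $\ell\ne0$. Then $D=(\ell\otimes\ell)\circ Z$ is an invariant form on
$\cS_0$. For $\alpha,\beta\in U(\gotG)$, evaluate the identity $D=D\circ\cF$ of
Lemma \ref{lem:fourier} at $(\alpha\otimes\beta)\Phi_k$. By \eqref{eq:Ftheta} and
Lemma \ref{lem:zeta},
\begin{equation}\label{eq:main}
\ell(\alpha v)\,\ell(\beta v)
=e(\pi)\,\ell\big(\theta(\alpha)v\big)\,\ell\big(\theta(\beta)v\big).
\end{equation}
We have $V=U(\gotG)v$, and $U(\gotG)$ is spanned by eigenvectors of $\theta$. So we
can fix $\beta$ with $\theta(\beta)=\pm\beta$ and $\ell(\beta v)\ne0$. Taking
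$\alpha=\beta$ gives
\[
e(\pi)=1 .
\]

Now \eqref{eq:main} says that $\ell(\alpha v)=\pm\ell(\theta(\alpha)v)$ for all
$\alpha$. By irreducibility, $\alpha v=0$ if and only if $\ell(\alpha'\alpha v)=0$
for all $\alpha'\in U(\gotG)$. Hence the annihilator of $v$ is $\theta$-stable,
and $\alpha v\mapsto\theta(\alpha)v$ is an isomorphism of $V$ with its twist by
$\theta$. That twist has parameter $\{\bar\chi_j^{-1}\}$. So
$\{\chi_j\}=\{\bar\chi_j^{-1}\}$ as multisets, which is Theorem \ref{thm:dual}.

For $l\in\ZZ$, the twist of $\pi$ by $(\det/|\det|)^{-2l}$ is again
distinguished, and it has $k_j-2l$ in place of $k_j$. Its sign $e$ is also $1$,
which means that
\begin{equation}\label{eq:parity}
\#\{j: k_j\text{ is odd and }k_j<2l\}\quad\text{is even for every }l\in\ZZ .
\end{equation}
Comparing consecutive values of $l$, we see that each odd integer occurs an even
number of times among the $k_j$.

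Passing from $\chi_j$ to $\bar\chi_j^{-1}$ replaces $(u_j,k_j)$ by $(-u_j,k_j)$.
By Theorem \ref{thm:dual}, the indices with $u_j\ne0$ can be matched in pairs
$\{j,w(j)\}$ with $\chi_{w(j)}=\bar\chi_j^{-1}$. For each odd value of $k_j$ an
even number of indices remains. They all have $u_j=0$, and we match them in pairs
arbitrarily. Let $w$ fix the other indices. These have $u_j=0$ and $k_j$ even,
and Theorem \ref{thm:parameter} follows.
\end{proof}

\begin{rem}\label{rem:unique}
The same method gives the uniqueness of $\ell$, which is a theorem of Aizenbud
and Gourevitch \cite[Theorem 8.2.5]{AG}. Put $\sigma\Phi(x)=\Phi(\tp x)$.
Replacing $x$ by $\tp x$ rotates the letters in \eqref{eq:trace} by one place,
so it multiplies $T$ by $(-1)^p=(-1)^q$ modulo $J$. Either this sign is $1$ or
$T\in J$. Hence Lemma \ref{lem:poly} holds with $P(\tp x,\tp\bar x)$ on the left,
and the proof of Lemma \ref{lem:fourier} gives $D\circ\sigma=D$ for every
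invariant $D$. The operator $\sigma$ fixes $\Phi_k$ and interchanges the two
copies of $G$. Taking $D=(\ell_1\otimes\ell_2)\circ Z$ for two invariant forms on
$V$, we get $\ell_1(\alpha v)\ell_2(\beta v)=\ell_1(\beta v)\ell_2(\alpha v)$ for
all $\alpha,\beta$. So $\ell_1$ and $\ell_2$ are proportional.
\end{rem}

\section{The Rankin--Selberg factors at the central point}\label{sec:gamma}

Let $\pi$ and $\pi'$ have parameters $\{\chi_i\}$ and $\{\chi'_j\}$. The factors
$L(s,\pi\times\pi')$ and $\epsilon(s,\pi\times\pi',\psi)$ are the products of
Tate's factors over the characters $\chi_i\chi_j'$, and
\[
\gamma(s,\pi\times\pi',\psi)=\epsilon(s,\pi\times\pi',\psi)\,
\frac{L(1-s,\tilde\pi\times\tilde\pi')}{L(s,\pi\times\pi')}.
\]
This is the factor in the functional equation of the Rankin--Selberg integrals
\cite[Theorem 2.1 and Section 16]{Ja}.

Let $\omega(z)=|z|^{2u}(z/|z|)^k$. By \cite[Section 3]{Ta}, with self-dual
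measures, the epsilon factor of $\omega$ at $\frac12$ for the additive character
$z\mapsto e^{2\pi i(cz+\bar c\bar z)}$ is $i^{|k|}\omega(c)$. Our $\psi$
corresponds to $c=-ic_0$ for some $c_0\in\RR^\times$. Hence
\begin{equation}\label{eq:eps}
\epsilon\left(\tfrac12,\omega,\psi\right)=i^{|k|-k}\omega(c_0)=
\begin{cases}
-\omega(c_0)&\text{if $k$ is odd and negative,}\\
\phantom{-}\omega(c_0)&\text{otherwise.}
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
The central characters $\prod_i\chi_i$ and $\prod_j\chi'_j$ are trivial on
$\RR^\times$, because $\pi$ and $\pi'$ are distinguished. So \eqref{eq:eps} gives
$\epsilon(\frac12,\pi\times\pi',\psi)=(-1)^N$, where $N$ counts the pairs $(i,j)$
with $k_i+k'_j$ odd and negative. In such a pair exactly one of $k_i,k_j'$ is
even. Each $j$ with $k'_j$ even lies in an even number of these pairs, by
\eqref{eq:parity} with $2l=-k_j'$. By symmetry, so does each $i$ with $k_i$ even.
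Thus $N$ is even and the epsilon factor is $1$.

Since $L(s,\bar\omega)=L(s,\omega)$, Theorem \ref{thm:dual} gives
$L(s,\tilde\pi\times\tilde\pi')=L(s,\pi\times\pi')$. This function has no zeros,
so near $\frac12$ it is asymptotic to $C(s-\frac12)^{-m}$ with $C\ne0$. Therefore
\[
\gamma\left(\tfrac12,\pi\times\pi',\psi\right)
=\lim_{s\to1/2}\frac{C(\frac12-s)^{-m}}{C(s-\frac12)^{-m}}=(-1)^m.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:sign}
We have $m=0$ if $\re(u_i+u_j')>-\frac12$ for all $i,j$, for instance if both
representations are tempered. On the other hand, the trivial representation of
$G_2(\CC)$ has parameter $\{|z|,|z|^{-1}\}$. Paired with the trivial character of
$G_1(\CC)$, it has gamma factor
\[
\frac{\Gamma_\CC(\frac32-s)\,\Gamma_\CC(\frac12-s)}
{\Gamma_\CC(s+\frac12)\,\Gamma_\CC(s-\frac12)}
\]
with respect to $\psi_0$, and this takes the value $-1$ at $s=\frac12$. The sign
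is lost in \cite{Kem} when two Tate gamma factors are cancelled at a point where
one has a zero and the other has a pole.
\end{rem}

\end{document}
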